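# Poles of convex subcomplexes of small codimension in simply laced buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiner and Leeb asked whether a convex subset of a spherical building that is not a subbuilding lies in a ball of radius $\pi/2$. We prove this for convex subcomplexes of codimension one in all simply laced buildings, including type $E_8$. We also prove it for those of codimension two whose maximal simplices have links of type $A_2$, and for two further families in $E_8$. The centre of the ball maximises a depth function, which we control by modifying flats one wall at a time.

## 1. Introduction

A convex subset $K$ of a spherical building is a *subbuilding* if each of its points has an antipode in $K$. A *pole* of $K$ is a point of $K$ at distance at most $\pi/2$ from every point of $K$. Tits' centre conjecture says that a convex subcomplex which is not a subbuilding contains a point fixed by its stabiliser. For thick buildings it was proved type by type in [MT], [LR] and [RC1].

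Kleiner and Leeb [KL] asked for more: must a closed convex subset be a subbuilding or have a pole? A pole yields a fixed point by [BL]. It is the geometric counterpart of a destabilising one-parameter subgroup in the sense of Kempf [Ke], in a setting where no representation is given.

The closest earlier work known to us is that of Ramos-Cuevas [RC2]. He gives a positive answer for top-dimensional fixed point sets, for convex subcomplexes in type $A_n$, and for top-dimensional convex subcomplexes in type $D_n$.

A subcomplex of smaller dimension is modelled on a restriction of the Coxeter arrangement, and this is in general no longer a reflection arrangement. The restriction is determined by the root system of the link of a maximal simplex of $K$ in the ambient building. We call that root system the *cotype* of $K$. Its rank is the codimension of $K$.

**Theorem.** *Let $K$ be a non-empty convex subcomplex of a spherical building of simply laced type. Suppose that $K$ has codimension at most one, or that it has cotype $A_2$. Then $K$ is a subbuilding or has a pole.*

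No group is assumed to act, and no thickness is required of $K$. In type $E_8$ the theorem covers all convex subcomplexes of dimension six or seven, and one of the two cotypes in dimension five. Proposition 4.4 treats the other five-dimensional cotype, $2A_1$, and the cotype $A_3$, under a condition on how $K$ branches.

These results fall short of a complete answer for subcomplexes in type $E_8$. The other cotypes, and the cotypes $2A_1$ and $A_3$ with unrestricted branching, are not settled here. Remark 4.5 shows where the method stops. We make no claim about convex subsets that are not subcomplexes.

The proof draws on three earlier ideas. Maximising a weighted distance to the boundary is the idea behind the weighted incentre of [RC2]. Normalising by a Euclidean norm follows [Ke] and the weight filtration of a modular lattice in [HKKP]. Passing between two objects by elementary modifications, each of which preserves a numerical bound, is modelled on Langton's treatment of lattices [La]. The additional ingredient is a rescaling of the restricted roots under which such modifications never decrease the distance to the boundary.

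### Structure of the paper

Section 2 introduces flats, gauges and depth. Section 3 constructs a pole for every convex subcomplex that is not a subbuilding and has an admissible gauge. Section 4 finds admissible gauges and proves the Theorem.

## 2. Basic notions and first properties

### 2.1. Global conventions

Let $\Delta$ be a spherical building with simply laced root system $\Phi$, normalised so that roots have squared length $2$. A subset of $\Delta$ is *convex* if it contains the geodesic between any two of its points at distance less than $\pi$.

We work in the Euclidean cone over $\Delta$, which is a CAT(0) space, and use the same letter for a subset of $\Delta$ and for its cone. Convex subsets become convex cones, and simplices become simplicial cones, which we call *cells*. Apartments become Euclidean vector spaces containing a copy of $\Phi$. We identify vectors with linear forms.

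We use the following standard facts, see [AB].

* Any two cells lie in a common apartment.
* Apartments are convex.
* Any two apartments are related by a type-preserving isomorphism fixing their intersection.
* The link of a simplex is a spherical building.

For points $u,x$, the product $\langle u,x\rangle=|u||x|\cos\angle(u,x)$ can be computed in any apartment containing both.

Throughout, $K$ is a non-empty convex subcomplex and $n$ is the dimension of its cone.

### 2.2. Flats

A *flat* of $K$ is the linear span, in some apartment, of an $n$-dimensional cell of $K$.

**Lemma 2.1.** *Let $A$ be an apartment containing an $n$-dimensional cell $c$ of $K$. Then $A\cap K$ lies in the span of $c$ in $A$. Every cell of $K$ is a face of an $n$-dimensional cell of $K$, and any two $n$-dimensional cells of $K$ lie in a common flat.*

*Proof.* The cone $A\cap K$ is convex, contains $c$, and has dimension at most $n$. This gives the first assertion. Being a convex union of cells, $A\cap K$ is the union of its $n$-dimensional cells. The other assertions follow by choosing $A$ to contain $c$ and a given second cell. ∎

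We call the $n$-dimensional cells of $K$ *maximal*, and their faces of codimension one *panels*. A panel is *branching* if it lies in at least three maximal cells of $K$.

Let $E$ be a flat in an apartment $A$. The roots orthogonal to $E$ form a root system $L$, the cotype of $K$. By Lemma 2.1 its type does not depend on $E$.

The non-zero orthogonal projections of roots to $E$ are the *restricted roots*. They do not depend on $A$, and their kernels cut $E$ into cells.

### 2.3. Gauges and depth

A *gauge* is a function $t\colon\mathbb R_{>0}\to\mathbb R_{>0}$. Given a gauge and a flat $E$, put
$$\Sigma(E)=\{\,t(|\beta|^2)\,\beta \;:\; \beta \text{ a restricted root of } E\,\},$$
$$\Psi(E)=\{\,\xi\in\Sigma(E)\;:\;\xi\ge 0\text{ on }E\cap K\,\}.$$
The cone $E\cap K$ is a convex union of cells and has non-empty interior in $E$. Each of its facets therefore lies in the kernel of a restricted root, so
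$$E\cap K=\{\,v\in E\;:\;\xi(v)\ge 0\text{ for all }\xi\in\Psi(E)\,\}.\tag{2.1}$$

**Definition 2.2.** The *depth* of a point $u\in E\cap K$ in the flat $E$ is
$$m(E,u)=\min_{\xi\in\Psi(E)}\xi(u)\in[0,\infty].$$
It is infinite exactly when $\Psi(E)=\emptyset$, that is, when $E\subset K$.

**Definition 2.3.** A gauge is *admissible* for $K$ if the following holds. Let $E$ be a flat, let $\alpha\in E$ be a non-zero vector orthogonal to a branching panel contained in $E$, and let $\xi\in\Sigma(E)$ not be proportional to $\alpha$. Then there is a vector $y\in E$ with
$$\alpha(y)=0,\qquad \xi(y)=1,\qquad \eta(y)\le 1\quad\text{for all }\eta\in\Sigma(E).\tag{2.2}$$

Geometrically, (2.2) says that $\xi$ stays on the boundary of the convex hull of $\Sigma(E)$ after projection along $\alpha$.

## 3. Construction of the pole

This section proves the following criterion.

**Theorem 3.1 (Existence).** *If $K$ has an admissible gauge, then $K$ is a subbuilding or has a pole.*

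Fix an admissible gauge. We first modify a flat across a single panel, then along a sequence of panels, and finally maximise the depth.

### 3.1. Elementary modifications

**Lemma 3.2 (Exchange of a half-flat).** *Let $E$ be a flat, let $c\subset E$ be a maximal cell of $K$, and let $p$ be a panel of $c$. Let $H=\{\alpha\ge0\}\subset E$ be the half-space that contains $c$ and has $p$ in its boundary. Let $d\neq c$ be another maximal cell of $K$ containing $p$. Then there is a flat $E'\supset H\cup d$ such that*
$$m(E',u)\ge m(E,u)\qquad\text{for all }u\in H\cap K.$$

*Proof.* If $d\subset E$, take $E'=E$. So assume $d\not\subset E$, and let $A\supset E$ be an apartment.

Let $c^-$ be the $n$-dimensional cell of $A$ that lies in $H$ and has $-p$ as a face. It need not belong to $K$. Choose an apartment $A'$ containing $d$ and $c^-$. The convex cone $A\cap A'$ contains $p$ and $c^-$. These two cells generate $H$ as a convex cone, so $H\subset A'$.

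Let $E'$ be the span of $c$ in $A'$. It contains $H$, and it contains $d$ by Lemma 2.1. An isomorphism $A'\to A$ fixing $A\cap A'$ restricts to an isometry $E'\to E$ that fixes $H$ and carries $\Sigma(E')$ to $\Sigma(E)$. We use it to identify these two sets.

Let $\xi\in\Psi(E')$. Then $\xi\ge0$ on $H\cap K$. Moreover $\xi$ is non-negative on both $c$ and $d$, which lie on opposite sides of $\partial H$ in $E'$. Hence $\xi$ is not proportional to $\alpha$.

Let $e$ be the $n$-dimensional cell of $E$ adjacent to $c$ across $p$. We distinguish two cases.

*The case $e\not\subset K$.* Here $p$ lies in a facet of the convex cone $E\cap K$, so $E\cap K=H\cap K$. Therefore $\xi\in\Psi(E)$, and $\xi(u)\ge m(E,u)$.

*The case $e\subset K$.* Now $c$, $d$ and $e$ are three distinct maximal cells, so $p$ is branching. By (2.1), the cone $H\cap K$ is defined by the forms in $\Psi(E)\cup\{\alpha\}$. Farkas' lemma gives
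$$\xi=\sum_{\eta\in\Psi(E)}a_\eta\,\eta+a\,\alpha,\qquad a_\eta\ge0,\ a\ge0 .$$
Evaluating at a vector $y$ satisfying (2.2), we obtain
$$1=\xi(y)\le\sum_\eta a_\eta .$$
In particular $\Psi(E)\neq\emptyset$. For $u\in H\cap K$ we have $\alpha(u)\ge0$, and hence
$$\xi(u)\ \ge\ \Big(\sum_\eta a_\eta\Big)\,m(E,u)\ \ge\ m(E,u).$$

Taking the minimum over $\xi\in\Psi(E')$ proves the inequality. The same argument shows that $\Psi(E')$ is empty if $\Psi(E)$ is. ∎

### 3.2. Transport of depth

**Proposition 3.3.** *Let $E$ be a flat, let $u\in E\cap K$, and let $x\in K$. Then there is a flat $E'$ containing $u$ and $x$ with $m(E',u)\ge m(E,u)$.*

*Proof.* Choose maximal cells $c\subset E$ and $d$ with $u\in c$ and $x\in d$. By Lemma 2.1 they lie in a common flat. In that flat, take a segment from an interior point $v$ of $c$ to an interior point of $d$ that avoids all cells of dimension less than $n-1$. The segment lies in $K$ and runs through maximal cells
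$$c=c_0,\ c_1,\ \dots,\ c_s=d .$$
It passes from $c_i$ to $c_{i+1}$ through a common panel $p_i$.

We construct flats $E_i\supset c_0\cup c_i$ with $m(E_i,u)\ge m(E,u)$, starting with $E_0=E$. Given $E_i$, let $H_i\subset E_i$ be the half-space that contains $c_i$ and has $p_i$ in its boundary.

The part of the segment from $v$ to $p_i$ lies in $E_i$, and it reaches $\partial H_i$ from the interior of $c_i$. So $v$ is an interior point of $H_i$. Since $\partial H_i$ is the kernel of a restricted root, it follows that $c_0\subset H_i$.

Lemma 3.2 now gives a flat $E_{i+1}\supset H_i\cup c_{i+1}$ with $m(E_{i+1},u)\ge m(E_i,u)$. The flat $E'=E_s$ has the required properties. ∎

### 3.3. The deepest point

*Proof of Theorem 3.1.* Suppose first that some flat is contained in $K$. Its points have infinite depth. By Proposition 3.3, every $x\in K$ then lies in a flat contained in $K$, and so has an antipode in $K$. Thus $K$ is a subbuilding.

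Suppose now that no flat is contained in $K$. Put
$$\mu=\sup\{\,m(E,u)\;:\;E\text{ a flat},\ u\in E\cap K,\ |u|=1\,\}.$$
A model apartment has finitely many cells, so the pairs $(E\cap K,\Psi(E))$ fall into finitely many isometry classes. Hence $\mu$ is finite and is attained at some pair $(E,u)$. Also $\mu>0$, since interior points of $E\cap K$ have positive depth.

We claim that $u$ is a pole. Let $x\in K$. By Proposition 3.3 there is a flat $E'$ containing $u$ and $x$ with $m(E',u)\ge\mu$. Every element of $\Psi(E')$ is non-negative at $x$. For $\varepsilon>0$ the point $u+\varepsilon x$ lies in $E'\cap K$, and
$$\mu\ \le\ m(E',u)\ \le\ m(E',u+\varepsilon x)\ \le\ \mu\,|u+\varepsilon x| .$$
Therefore $2\varepsilon\langle u,x\rangle+\varepsilon^2|x|^2\ge0$ for all $\varepsilon>0$. This gives $\langle u,x\rangle\ge0$, as claimed. ∎

## 4. Admissible gauges

Condition (2.2) only concerns branching panels, so we first restrict where these can occur.

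For a panel $p$ in an apartment, let $\Phi_p$ be the set of roots orthogonal to $p$. This is the root system of the link of $p$ in $\Delta$. It contains $L$ as a parabolic subsystem of corank one. A maximal cell containing $p$ is a vertex of this link, and its type is the node of the diagram of $\Phi_p$ whose removal leaves the diagram of $L$.

**Lemma 4.1.** *If this node is an end node of a component of type $A_k$ with $k\ge2$, then $p$ is not branching.*

*Proof.* Two distinct maximal cells containing $p$ lie in a common flat, on opposite sides of $p$. They are therefore opposite vertices in the link of $p$. If three vertices are pairwise opposite, they have the same type, and this type is fixed by the opposition involution. In type $A_k$ with $k\ge2$, that involution exchanges the two end nodes. ∎

**Proposition 4.2.** *Let $K$ have cotype $A_r$ with $r\in\{0,1,2\}$, where $A_0=\emptyset$. Then the gauge sending each restricted root $\beta$ to $\beta^\vee=2\beta/|\beta|^2$ is admissible.*

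*Proof.* *Step 1: inner products of restricted roots.* A root outside $L$ pairs to $0$ or $\pm1$ with every root of $L$. Its projection to the span of $L$ is therefore zero or a minuscule weight.

In the first case we call its restriction *long*. It is then a root lying in $E$, of squared length $2$. In the second case we call its restriction *short*. For $r=1,2$ the minuscule weights have squared length $r/(r+1)$, so a short restricted root has squared length
$$q=\frac{r+2}{r+1}\ \ge\ \frac43 .$$

We claim that distinct restricted roots $\beta,\gamma$ satisfy
$$\langle\beta,\gamma\rangle\le1,\qquad\text{and}\qquad\langle\beta,\gamma\rangle\le\frac r{r+1}\ \text{ if both are short.}\tag{4.1}$$
If one of them is long, then $\langle\beta,\gamma\rangle$ is the inner product of two distinct roots, so it is an integer at most $1$.

Suppose both are short. The inner product of two minuscule weights of $A_1$ or $A_2$ is a non-integral multiple of $1/(r+1)$. Roots have integral inner products, so $\langle\beta,\gamma\rangle$ is also a non-integral multiple of $1/(r+1)$. It is less than $q$ by the Cauchy–Schwarz inequality. This proves (4.1).

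*Step 2: the branching panels.* For a panel $p$, either $\Phi_p=L\times A_1$, or $r\ge1$ and $\Phi_p=A_{r+1}$ with the additional node at an end. By Lemma 4.1 a branching panel is of the first kind. We may therefore take its normal $\alpha$ to be a long restricted root. The reflection $s_\alpha$ preserves $E$ and permutes the restricted roots.

*Step 3: the vector $y$.* Let $\beta$ be a restricted root not proportional to $\alpha$. Then $\langle\alpha,\beta\rangle\in\{0,\pm1\}$.

If $\langle\alpha,\beta\rangle=0$, take $y=\beta/2$. Then $\alpha(y)=0$ and $\beta^\vee(y)=1$. For $\gamma\neq\beta$ we have $\gamma^\vee(y)=\langle\gamma,\beta\rangle/|\gamma|^2\le1$ by (4.1).

If $\langle\alpha,\beta\rangle=\pm1$, put $\beta'=s_\alpha\beta$ and $z=\beta+\beta'$. Then $\alpha(z)=0$ and $\langle\beta,\beta'\rangle=|\beta|^2-1$, so
$$\beta^\vee(z)=\beta'^\vee(z)=M:=4-\frac{2}{|\beta|^2}.$$
For a restricted root $\gamma\notin\{\beta,\beta'\}$, the bounds (4.1) give the following.

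| $\beta$ | $\gamma$ | upper bound for $\gamma^\vee(z)$ | $M$ |
|---|---|---|---|
| long | any | $4/\lvert\gamma\rvert^2\le 3$ | $3$ |
| short | long | $2$ | $\ge 5/2$ |
| short | short | $4r/(r+2)\le 2$ | $\ge 5/2$ |

In each case $\gamma^\vee(z)\le M$. Hence $y=z/M$ satisfies (2.2) for $\xi=\beta^\vee$. ∎

*Proof of the Theorem.* A convex subcomplex of codimension zero or one has cotype $\emptyset$ or $A_1$. Apply Proposition 4.2 and Theorem 3.1. ∎

The Theorem also gives a numerical criterion for complete reducibility.

**Corollary 4.3.** *Let $K$ be as in the Theorem. Suppose that there are points $x_1,\dots,x_s\in K$ and positive weights $\nu_i$ such that*
$$\sum_i\nu_i\cos\angle(x_i,v)<0\qquad\text{for every point } v \text{ of } K\subset\Delta .$$
*Then $K$ is a subbuilding.*

*Proof.* At a pole, every term of the sum would be non-negative. ∎

We finally turn to two more cotypes in $E_8$. Write the roots as $\pm e_i\pm e_j$ and $\frac12(\pm1,\dots,\pm1)$, the latter with an even number of minus signs. Up to conjugacy, a parabolic subsystem of type $2A_1$ or $A_3$ is the subsystem $D_k$ on the last $k$ coordinates, with $k=2$ or $k=3$ respectively.

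The flat is then $\mathbb R^n$ with $n=8-k\in\{6,5\}$. There are three kinds of restricted roots, distinguished by their lengths.

| restricted root | squared length | $\Phi_p$ for a panel orthogonal to it |
|---|---|---|
| $\pm e_i\pm e_j$ | $2$ | $L\times A_1$ |
| $\pm e_i$ | $1$ | $D_{k+1}$ |
| $\frac12(\pm1,\dots,\pm1)$ | $n/4$ | $A_2\times A_1$ if $k=2$, and $A_4$ if $k=3$ |

In the last row the additional node is an end node of $A_2$ or $A_4$. By Lemma 4.1, these panels never branch.

**Proposition 4.4.** *Let $\Delta$ be of type $E_8$ and let $K$ have cotype $2A_1$ or $A_3$. Suppose that the links in $\Delta$ of all branching panels of $K$ have the same type. Then $K$ is a subbuilding or has a pole.*

*Proof.* By Theorem 3.1 it suffices to give an admissible gauge. The two sets $\Sigma$ below are invariant under signed permutations of the coordinates, so in each case one normal $\alpha$ is enough.

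*Branching of type $L\times A_1$.* Take
$$\Sigma=\{\pm e_i\pm e_j\}\cup\{\pm2e_i\}\cup\{\tfrac23(\pm1,\dots,\pm1)\},\qquad\alpha=e_1-e_2 .$$
Suppose that $y$ has at most three non-zero entries, each equal to $\pm\frac12$. Then $\eta(y)\le1$ for all $\eta\in\Sigma$. We find such a $y$ with $y_1=y_2$ and $\xi(y)=1$.

If $\xi=\pm2e_i$, or $\xi=\pm e_i\pm e_j\neq\pm\alpha$, give $y$ the signs of $\xi$ on the support of $\xi$. If this support contains exactly one of the indices $1,2$, give the other one the same entry.

If $\xi=\frac23(\pm1,\dots,\pm1)$, give $y$ the signs of $\xi$ in the coordinates $3,4,5$.

*Branching of type $D_{k+1}$.* Take
$$\Sigma=\{\pm e_i\pm e_j\}\cup\{\pm e_i\}\cup\{\tfrac12(\pm1,\dots,\pm1)\},\qquad\alpha=e_1 .$$
If $\xi\neq\pm\alpha$ is of one of the first two kinds, its support contains an index $i\neq1$. Take $y=\pm e_i$, with the sign that $\xi$ has at $i$.

If $\xi$ is of the third kind, let $y$ have entries $\pm\frac12$ with the signs of $\xi$ in the coordinates $2,3,4,5$, and zero elsewhere.

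In both cases (2.2) holds. ∎

**Remark 4.5.** If both kinds of branching occur, there is no admissible gauge. Scale a gauge so that $\Sigma$ contains $e_1+e_2$ and $te_1$. Condition (2.2) for $\xi=te_1$ and $\alpha=e_1-e_2$ forces $t\ge2$. The same condition for $\xi=e_1+e_2$ and $\alpha=e_2$ forces $t\le1$.

Among convex subcomplexes of dimension at least five in type $E_8$, the only ones not covered by this paper are therefore those of cotype $2A_1$ with both kinds of branching.

## References

[AB] P. Abramenko and K. S. Brown, *Buildings: theory and applications*, Graduate Texts in Mathematics 248, Springer, 2008.

[BL] A. Balser and A. Lytchak, *Centers of convex subsets of buildings*, Ann. Global Anal. Geom. 28 (2005).

[HKKP] F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, *Semistability, modular lattices, and iterated logarithms*, J. Differential Geom. 123 (2023).

[Ke] G. R. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

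[KL] B. Kleiner and B. Leeb, *Rigidity of invariant convex sets in symmetric spaces*, Invent. Math. 163 (2006).

[La] S. G. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975).

[LR] B. Leeb and C. Ramos-Cuevas, *The center conjecture for spherical buildings of types $F_4$ and $E_6$*, Geom. Funct. Anal. 21 (2011).

[MT] B. Mühlherr and J. Tits, *The center conjecture for non-exceptional buildings*, J. Algebra 300 (2006).

[RC1] C. Ramos-Cuevas, *The center conjecture for thick spherical buildings*, Geom. Dedicata 166 (2013).

[RC2] C. Ramos-Cuevas, arXiv preprint on the circumradius of convex subcomplexes and fixed point sets in spherical buildings (cited from memory; no proof above depends on it).
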